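# Complete Families of Indecomposable Abelian Varieties and of Branched Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every complete family of $g$-dimensional abelian varieties becomes a family of indecomposable principally polarized abelian varieties after a finite étale base change, multiplication by a constant factor of dimension $g$, and an isogeny. For $g\ge3$, no smaller constant factor suffices in general. This determines all connected monodromy groups of complete indecomposable families. We then enlarge the Kodaira–Parshin construction by allowing arbitrary monodromy groups and colliding branch points. In the enlarged construction, covers of degree $m$ give at most $\log_2 m$ dimensions, with equality only for towers of double covers. We also construct complete two-dimensional families of covers that do not factor.

## 1. Introduction

We work over $\mathbb C$. A principally polarized abelian variety is *indecomposable* if it is not a product of two nonzero principally polarized abelian varieties. Jacobians of smooth curves have this property. A *complete family* is a smooth projective family over a smooth connected projective variety. The *connected monodromy group* of a family is the identity component of the $\mathbb Q$-Zariski closure of its monodromy on $H^1$.

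Motivated by Kodaira fibrations, Flapan [Fl] asks which groups occur for complete families of indecomposable abelian varieties. She treats products of symplectic groups, and unitary groups over imaginary quadratic fields. Our first result applies to every family.

**Theorem 1.1.** *Let $\mathscr A\to B$ be a polarized family of $g$-dimensional abelian varieties over a smooth connected variety.*

1. *Let $P$ be a simple abelian variety of dimension $r\ge g$ which is isogenous to no fiber. After a finite étale base change, $\mathscr A\times P$ is isogenous to a family of principally polarized abelian varieties all of whose fibers are indecomposable.*
2. *If $B$ is projective, such a $P$ exists for every $r\ge g$.*
3. *For every $g\ge3$ there is a family over a projective curve for which the conclusion of (1) fails for every abelian variety $P$ of dimension $r<g$, even after ramified base change.*

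This answers the question about groups.

**Corollary 1.2.** *Let $V$ be a $\mathbb Q$-vector space of dimension $2g$, and let $T\subset GL(V)$ be a nontrivial connected subgroup. The following are equivalent.*

1. *For some $r\ge0$, the group $T$, acting on $V\oplus\mathbb Q^{2r}$, is the connected monodromy group of a complete family of indecomposable principally polarized abelian varieties.*
2. *The same holds for every $r\ge g$.*
3. *The group $T$ has no quotient isomorphic to $PGL_{2,\mathbb Q}$, and it is normal in the derived Mumford–Tate group of an abelian variety with first cohomology $V$.*

The list includes unitary groups over all CM fields, spin groups, and the groups of Mumford's families. The dimension of the base is unchanged in Theorem 1.1. For example, the groups $SU(p,q)$ of [Fl] occur over bases of dimension $p+q-2$, compared with $\min(2p,p+q-2,2q)-1$ there. The price is a larger constant factor.

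We do not use the results of [Fl]. They require some restriction when the constant factor is small: the case $g'=2$ of [Fl, Corollary 1.2] would give a complete curve in the affine variety $M_2$. For compact subvarieties of $\mathcal A_g$ without the indecomposability condition, see [GMST].

### 1.1. Complete families of curves

A complete subvariety of $M_g$ has dimension at most $g-2$ [Di]. The known examples of large dimension iterate the construction of Kodaira [Ko] and Parshin [Pa]. They give dimension $d$ for $g\ge2^{d+1}$ [Za], and for $g\ge3\cdot2^{d-1}$ in odd characteristic [Ch]. Each step takes covers whose branch points never meet, and gains at most one dimension.

Branch points of a non-Galois cover can collide while the covering curve stays smooth. One might therefore hope to gain many dimensions in a single step, by a good choice of permutation group.

Consider a complete family of smooth covers of a fixed curve, with monodromy group $G\subset S_m$. We call it *robust* if, whenever two branch points collide, every choice of branch cycles from their two $G$-conjugacy classes gives a smooth collision (Definition 4.2). This is automatic if there are no collisions. It also holds when one takes all covers of a given type, as Parshin does, provided that the type already occurs over a curve of smaller genus (Proposition 4.3).

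**Theorem 1.3.** *Consider a robust complete $d$-dimensional family of maximal variation of degree $m$ covers of a fixed curve of genus at least $2$. Then some member has a point whose ramification index has at least $d$ prime factors, counted with multiplicity. In particular,*
$$m\ge2^d.$$
*Equality occurs for every $d$, and only for compositions of $d$ double covers.*

Here *maximal variation* means that the map to $M_g$ is generically finite. The enlarged construction does contain more than towers.

**Theorem 1.4.** *Let $C$ be a curve of genus $h\ge3$ with a fixed-point-free involution, and let $k\ge3$. There is a robust complete two-dimensional family of maximal variation of degree $k^2$ covers of $C$ whose general member factors through no intermediate curve. Its fibers have genus $k^2(h-1)+\binom{k+1}{2}+1$.*

These results fall short of the main open problems for curves. We do not classify the monodromy groups of Kodaira fibrations, and we do not decide whether $M_g$ contains complete subvarieties of more than logarithmic dimension. Theorem 1.3 shows that robust covering constructions cannot produce them (Corollary 5.3).

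### 1.2. Ideas from the proofs

For Theorem 1.1 we glue the entire $2$-torsion of the varying part to the constant part. The induced polarization on the varying part is then divisible by $2$, so no piece of it can split off. Gluing along torsion is classical; see [FK] and [BL, Chapter 12]. The model is the Prym variety of a double cover.

For Theorem 1.3 we adapt the method of Diaz [Di] to bring $d$ distinct ramification divisors through one point. Near that point the cover is a polynomial, so its local monodromy contains a full cycle. As in Fried's work on polynomials [Fr], the theorems of Burnside and Schur then apply. We show that robustness forces the $d$ branch cycles into different composition factors of this polynomial.

### 1.3. Organization

Section 2 recalls the facts we need about Shimura varieties and monodromy. Section 3 proves Theorem 1.1 and Corollary 1.2. Section 4 describes smooth collisions of branch points. Theorems 1.3 and 1.4 are proved in Sections 5 and 6.

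## 2. Shimura Varieties and Connected Monodromy

We use four standard results.

**(A)** The connected monodromy group of a polarized integral variation of Hodge structures on a smooth variety is normal in the derived Mumford–Tate group of a very general fiber [An, Theorem 1].

**(B)** Let $T$ be a semisimple $\mathbb Q$-group of Hermitian type with no quotient $PGL_{2,\mathbb Q}$. The boundary of the Satake–Baily–Borel compactification of an associated arithmetic quotient is empty or has codimension at least $2$ [BB].

**(C)** An arithmetic subgroup of a connected semisimple $\mathbb Q$-group is Zariski dense, provided that no $\mathbb Q$-simple factor has compact real points [Bo].

**(D)** If $U\subset\mathbb P^N$ is smooth, connected and locally closed, then the fundamental group of a general linear section of positive dimension surjects onto $\pi_1(U)$ [GM, Part II].

**Proposition 2.1.** *A nontrivial connected group $T\subset GL(V)$ is the connected monodromy group of a complete family of abelian varieties with first cohomology $V$ if and only if it satisfies condition (3) of Corollary 1.2.*

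*Proof.* Suppose that $T$ comes from a complete family, with generic Mumford–Tate group $M$. Normality is (A). A quotient $PGL_{2,\mathbb Q}$ of $T$ would be a factor of $M^{\mathrm{ad}}$. It would give a holomorphic map from a finite étale cover of the base to an affine modular curve, and this map is constant. The monodromy in that factor would then be discrete and fix a point of the upper half-plane. It would be finite, a contradiction.

Conversely, let $h$ be a Hodge structure as in (3), with Mumford–Tate group $M$. By minimality of $M$, the projection of $h$ to every $\mathbb Q$-simple factor of $M^{\mathrm{ad}}$ is nontrivial. Hence no such factor has compact real points. The orbit $X=T(\mathbb R)^+h$ is a Hermitian symmetric domain. For a neat arithmetic subgroup $\Gamma\subset T(\mathbb R)^+$, the quotient $\Gamma\backslash X$ carries a polarized family of abelian varieties with monodromy $\Gamma$.

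By (B), a general curve section of its Satake–Baily–Borel compactification misses the boundary. By (D) and (C), the family over this curve has connected monodromy group $T$. ∎

If the boundary has codimension $c$, the same proof gives bases of every dimension from $1$ to $c-1$. For the groups $SU(p,q)$ of [Fl], one has $c=p+q-1$.

## 3. Gluing a Constant Factor

In this section we work with homology. A principally polarized abelian variety is a lattice with a unimodular alternating form and a compatible complex structure. It is decomposable exactly when it has a nonzero proper unimodular sublattice whose real span is a complex subspace.

### 3.1. The construction

*Proof of Theorem 1.1(1).* Let $(V,\psi)$ be the rational homology of a fiber, with its polarization. Choose a lattice $L\subset V$ on which $\psi$ is unimodular. After a finite étale base change, the monodromy preserves $L$ and acts trivially on $L/2L$. From now on, give $V$ the form $2\psi$.

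Polarize $W=H_1(P,\mathbb Q)$. Since $r\ge g$, there is an orthogonal decomposition of symplectic vector spaces
$$W=\iota(V)\oplus W_0,$$
where $\iota$ is an isometric embedding of $(V,2\psi)$. This decomposition need not respect the Hodge structure. Choose a unimodular lattice $L_0\subset W_0$, and put
$$\Lambda=\{(x,\iota y): x,y\in\tfrac12L,\ x-y\in L\}\oplus L_0\ \subset\ V\oplus W.$$

For two vectors of the first summand,
$$2\psi(x,x')+2\psi(y,y')\equiv4\psi(x,x')\equiv0\pmod{\mathbb Z}.$$
Thus the form on $\Lambda$ is integral. The sublattice $L\oplus\iota L\oplus L_0$ has determinant $2^{4g}$ and index $2^{2g}$, so $\Lambda$ is unimodular. It is preserved by the monodromy, which acts trivially on $W$ and on $\frac12L/L$. It therefore defines a principally polarized family isogenous to $\mathscr A\times P$. Note that
$$\Lambda\cap V=L. \tag{3.1}$$

Suppose that the fiber at $b$ is a product $X_1\times X_2$ of nonzero principally polarized abelian varieties. The variety $P$ is simple, has dimension at least $g$, and is not isogenous to $A_b$. So it occurs exactly once among the simple factors of $A_b\times P$. We may assume that it does not occur in $X_2$.

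Then $\operatorname{Hom}(X_2,P)=0$, so $H_1(X_2,\mathbb Z)\subset\Lambda\cap V$. By (3.1), the polarization takes only even values on this lattice. This contradicts its unimodularity. ∎

*Proof of Theorem 1.1(2).* If $r>g$, any simple $P$ will do. Let $r=g$. The moduli space of $g$-dimensional abelian varieties with a given polarization type is not compact, so the image of $B$ is a proper closed subvariety. Choose $P$ with $\operatorname{End}P=\mathbb Z$ outside the countably many Hecke translates of this image. All polarizations of $P$ are proportional. An isogeny to a fiber would therefore respect polarizations up to a scalar, and would place $P$ in one of these translates. ∎

*Proof of Corollary 1.2.* Proposition 2.1 and the two statements just proved give (3) ⇒ (2). The implication (2) ⇒ (1) is trivial.

Assume (1). By the theorem of the fixed part, the variation splits, after a finite étale base change, into a constant part and a part $V'$ without invariants. As a representation of $T$, we have $V=V'\oplus V^T$, and $V^T$ has even dimension. Give $V^T$ the Hodge structure of a constant abelian variety and apply Proposition 2.1. ∎

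### 3.2. The dimension of the constant factor

Call a primitive rank two sublattice of the standard symplectic lattice $\mathbb Z^{2g}$ a *plane of degree $n$* if it has a basis $v,w$ with $\psi(v,w)=n>0$.

**Lemma 3.1.** *Let $g\ge3$ and $E=\mathbb C/\mathbb Z[i]$. Identify $\mathbb Z^{2g}$ with $H_1(E^g,\mathbb Z)$, using the product polarization. Every plane of positive degree is $Sp(2g,\mathbb Z)$-equivalent to the homology of an elliptic curve in $E^g$.*

*Proof.* Let $e_j,f_j$ be a symplectic basis. We may assume that $v=e_1$ and $w=nf_1+w'$, with $w'$ orthogonal to $e_1$ and $f_1$. Primitivity of the plane says that $w'$ is primitive modulo $n$.

The unipotent radical of the stabilizer of $e_1$ allows us to add to $w'$ any vector divisible by $n$, changing $w$ otherwise only by a multiple of $e_1$. We can thus make $w'$ primitive, and then make it equal to $e_2$. So all planes of degree $n$ are equivalent.

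By the four-square theorem, $n=1+|\alpha|^2+|\beta|^2$ for some $\alpha,\beta\in\mathbb Z[i]$. The lattice $\mathbb Z[i]\cdot(1,\alpha,\beta,0,\dots,0)$ is a plane of degree $n$ which spans a complex line. ∎

*Proof of Theorem 1.1(3).* In the Satake–Baily–Borel compactification of $\mathcal A_g[3]$, blow up all the points lying over $E^g$. Let $B$ be a general curve section of the blow-up. It misses the boundary and meets every exceptional divisor. By (D), its fundamental group surjects onto the principal congruence subgroup of level $3$. Let $\mathscr A\to B$ be the induced family.

The image of the lifted period map $\widetilde B\to\mathbb H_g$ contains the whole $Sp(2g,\mathbb Z)$-orbit of the period point of $E^g$. Paths lift along a finite map of smooth projective curves, so this remains true after any finite base change.

Suppose that, after such a base change, a principally polarized family $\mathscr X$ is isogenous to $\mathscr A\times P$, with $\dim P=r<g$. Trivialize the local systems on the universal cover. Let $\Lambda\subset V\oplus W$ be the lattice of $\mathscr X$, and put $L=\Lambda\cap V$. The form induced on $V$ is invariant under a finite-index subgroup of $Sp(2g,\mathbb Z)$, so it is a positive multiple of $\psi$.

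Since $\Lambda$ is unimodular, the discriminant groups of $L$ and $L^\perp$ are isomorphic. The latter is generated by $2r<2g$ elements. The elementary divisors $d_1\mid\dots\mid d_g$ of the form on $L$ therefore have $d_1=1$. In other words, $L$ contains a unimodular sublattice $\Pi$ of rank two.

Apply Lemma 3.1 to $\Pi_{\mathbb Q}\cap\mathbb Z^{2g}$. At some point of the universal cover, $\Pi_{\mathbb R}$ is a complex line. The corresponding fiber of $\mathscr X$ is decomposable. ∎

## 4. Collisions of Branch Points

Fix a smooth projective curve $C$ of genus $h\ge2$. A *complete family of degree $m$ covers of $C$* is a complete family of connected curves $\pi\colon\mathscr X\to B$, with a morphism $F\colon\mathscr X\to C$ of degree $m$ on every fiber.

After a generically finite base change, there are distinct morphisms $z_1,\dots,z_n\colon B\to C$ whose values at a general point $b$ are the branch points of $X_b\to C$. Let $G\subset S_m$ be the monodromy group of the general member, and let $c_i\subset G$ be the conjugacy class of the branch cycle at $z_i$. We call $(G,c_1,\dots,c_n)$ the *type* of the family.

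**Definition 4.1.** Two permutations $a,b$ of a finite set $\Omega$ are *compatible* if the cover of a disc with two branch points and branch cycles $a,b$ is a disjoint union of discs.

This cover retracts onto a graph. The vertices are the cycles of $a$ and the cycles of $b$, including fixed points. Each element of $\Omega$ gives an edge joining the two cycles which contain it. So $a$ and $b$ are compatible exactly when this graph is a forest. Write $\operatorname{ind}a$ for $|\Omega|$ minus the number of cycles of $a$. The condition becomes
$$\operatorname{ind}a+\operatorname{ind}b=|\Omega|-\#\{\text{orbits of }\langle a,b\rangle\}. \tag{4.1}$$

Compatibility passes to invariant subsets of $\Omega$. It also passes to quotients of $\Omega$, since a Riemann surface which is finitely covered by a disc is a disc.

**Definition 4.2.** The family is *robust* if, whenever $i\ne j$ and $z_i,z_j$ agree at some point of $B$, every $a\in c_i$ is compatible with every $b\in c_j$.

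Call the family *saturated* if, over the geometric generic point of $B$, every cover of the same type with branch points $z_i$ extends to a complete family over a generically finite cover of $B$.

**Proposition 4.3.** *A saturated family is robust, provided that its type is also realized by a cover of a curve of genus $h-1$.*

*Proof.* Suppose that $z_i(b_0)=z_j(b_0)$. Choose a small disc $D$ around this point, and a general point $b$ close to $b_0$. For every cover of the given type branched at the points $z_k(b)$, the preimage of $D$ is a union of discs, because this holds for its smooth limit over $b_0$. The same is then true for a subdisc $D'$ containing only the two branch points $z_i(b)$ and $z_j(b)$.

Choose standard generators of the fundamental group of the punctured curve, the first two being loops in $D'$. Let $a\in c_i$ and $a'\in c_j$. After braid moves and a conjugation, the realization in genus $h-1$ has first two branch cycles $a$ and $a''$, with $a''\in c_j$.

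Replacing $a''$ by $a'$ changes the surface relation by a single commutator, which one more handle absorbs. That handle can be chosen so that the elements still generate $G$. Indeed, if $a'=ua''u^{-1}$, use a simultaneous conjugate of the pair $u,a''$ by a word in the other generators. We obtain a cover of $C$ of the given type with branch cycles $a,a'$ in $D'$. Hence $a$ and $a'$ are compatible. ∎

We also need the converse relation between discs and smoothness.

**Lemma 4.4.** *Let $X_t\to C$ be a family of connected covers over a punctured disc, whose branch points extend holomorphically to $t=0$. Choose small disjoint discs around their limits. If the preimages of these discs in $X_t$ are unions of discs for small $t\ne0$, then the limiting stable map has smooth source.*

*Proof.* Let $X'$ be the normalization of the union of the noncontracted components of the limit. Away from the chosen discs, $X'$ is the same cover as $X_t$. Both surfaces are obtained from this cover by filling every boundary circle with a disc. Thus $X'$ is connected and has the same genus as $X_t$.

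The arithmetic genus of the limit is therefore accounted for by $X'$, and the remaining components form rational trees, each attached at one point. These trees are contracted, so stability excludes them. ∎

## 5. Complete Families of Covers

### 5.1. A point of high ramification

The ramification divisor of $F$ on the fibers of $\pi$ is finite over $B$, and each of its components dominates $B$. Let $R_i$ be the union of the components lying over $z_i$.

We use that the cotangent line class is ample on every complete subvariety of $M_{g,1}$; see [HM, Chapter 6].

**Lemma 5.1.** *In a complete $d$-dimensional family of covers of maximal variation, some point of $\mathscr X$ lies on $R_i$ for $d$ distinct indices $i$.*

*Proof.* Write $\omega=\omega_{\mathscr X/B}$ and fix $c\in C$. We construct irreducible subvarieties $Z_0\supset Z_1\supset\dots\supset Z_d$ of $F^{-1}(c)$ such that
$$\dim Z_j=d-j,\qquad \omega^{d-j}\cdot Z_j>0,$$
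and $Z_j$ lies in at least $j$ of the divisors $R_i$.

Take for $Z_0$ any component of $F^{-1}(c)$. It is finite and surjective over $B$, so its map to $M_{g,1}$ is generically finite and $\omega^d\cdot Z_0>0$.

Suppose that $Z=Z_j$ has been constructed, with $j<d$. Let $e$ be the local degree of $F$ along the fiber at a general point of $Z$. The $e$-th Taylor coefficient of $F$ along the fibers is a nonzero section of $\omega^{\otimes e}|_Z$. Its divisor has a component $Z'$ with $\omega^{d-j-1}\cdot Z'>0$. At every $x\in Z'$, the local degree $e'$ exceeds $e$.

Near such an $x$, each nearby fiber is a disc which covers a disc around $c$ with degree $e'$. Let $y$ be a general point of $Z$ close to $x$. Its local degree is only $e$, so $c$ has more than one preimage in the disc through $y$. A connected cover of a disc branched only at $c$ has a single point over $c$. So the disc through $y$ contains a ramification point $y'$ with $F(y')\ne c$.

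As $y$ tends to $x$, so does $y'$. Hence $x\in R_i$ for some $i$ such that $z_i$ is not identically $c$ on $\pi(Z)$. For such an $i$ we have $Z\not\subset R_i$. Since $Z'$ is irreducible, it lies in one of these divisors. Put $Z_{j+1}=Z'$. ∎

### 5.2. Groups containing a full cycle

By theorems of Burnside and Schur [Wi, Theorems 11.7 and 25.3], a primitive permutation group containing a full cycle is either doubly transitive, or has prime degree $\ell$ and lies in the affine group $AGL_1(\mathbb F_\ell)$.

**Lemma 5.2.** *Let $H$ be a permutation group on a finite set $\Omega$ which contains a full cycle. Let $a_1,\dots,a_d\in H$ be nontrivial. Suppose that for $i\ne j$ every conjugate of $a_i$ is compatible with every conjugate of $a_j$. Then every maximal chain of $H$-invariant partitions of $\Omega$ has at least $d$ steps.*

*Proof.* Let $\mathcal P_0,\dots,\mathcal P_s$ be such a chain, from the partition with one block to the partition into points. Define the *level* of $a_i$ to be the least $t$ for which it permutes the blocks of $\mathcal P_t$ nontrivially. It suffices to show that the levels are distinct.

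Suppose that $a_i$ and $a_j$ both have level $t$. They preserve every block of $\mathcal P_{t-1}$, as do their conjugates. Fix such a block $\beta$, and let $\Sigma$ be the set of blocks of $\mathcal P_t$ inside $\beta$. Since $H$ is transitive, suitable conjugates of $a_i$ and $a_j$ induce nontrivial permutations $a$ and $b$ of $\Sigma$.

Let $K$ be the group induced on $\Sigma$ by the stabilizer of $\beta$. Every $K$-conjugate of $a$ is compatible with every $K$-conjugate of $b$. The group $K$ is primitive because the chain is maximal. It contains a full cycle, induced by a power of the full cycle in $H$.

If $K$ is doubly transitive, we may conjugate so that $a\sigma=b\sigma\ne\sigma$ for some $\sigma\in\Sigma$. The edges $\sigma$ and $a\sigma$ then join the same two vertices, so the graph of $a,b$ is not a forest.

Otherwise $K\subset AGL_1(\mathbb F_\ell)$. If $a$ or $b$ is a translation, then $\operatorname{ind}a+\operatorname{ind}b\ge\ell$, contradicting (4.1). If neither is, each has exactly one fixed point, and we may conjugate so that these coincide. Then each has index at least $(\ell-1)/2$, while $\langle a,b\rangle$ has at least two orbits. This again contradicts (4.1). ∎

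### 5.3. The dimension bound

*Proof of Theorem 1.3.* Let $x$ be a point given by Lemma 5.1, numbered so that it lies on $R_1,\dots,R_d$. Let $e$ be its ramification index.

For general $b$ close to $\pi(x)$, the part of $X_b$ near $x$ is a disc $U$, which covers a disc in $C$ with degree $e$. The maps $R_i\to B$ are open, so each of $R_1,\dots,R_d$ meets $U$. Their branch cycles thus act nontrivially on the $e$ sheets of $U$.

The monodromy group $H$ of $U$ contains a full cycle, given by the boundary. The points $z_1,\dots,z_d$ coincide at $\pi(x)$, so robustness gives the remaining hypothesis of Lemma 5.2. A maximal chain of $H$-invariant partitions therefore has at least $d$ steps. Hence $e$ is a product of at least $d$ integers greater than one, and $m\ge e\ge2^d$.

If $m=2^d$, then $e=m$, so $G$ itself contains a full cycle. Lemma 5.2, applied to $G$, gives a chain of $G$-invariant partitions with $d$ steps, each of index two. So the general cover is a composition of $d$ double covers.

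Equality is attained by iterating Kodaira's construction. Start with a curve $C$ having a fixed-point-free involution $\sigma$. Given a cover $X\to C$, take a double cover branched at a point over $z$ and a point over $\sigma z$, where $z$ ranges over $C$. After $d$ steps, and suitable base changes, this gives a complete $d$-dimensional family of maximal variation with $m=2^d$.

Only branch points from different steps collide. A branch cycle from the earlier step is an involution exchanging the two halves of one block. A branch cycle from the later step is an involution supported inside one half, or outside that block. Their graph is a forest, so the family is robust. ∎

**Corollary 5.3.** *Let $\mathscr X_s\to\dots\to\mathscr X_0$ be a tower of finite maps between complete families of curves over a common base. Write $g_t\ge2$ for the fiber genus of $\mathscr X_t$, and $d_t$ for the dimension of its image in moduli. Suppose that each step is robust along the general fibers of the moduli map of its target. Then*
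$$g_s-1\ge2^{d_s-d_0}(g_0-1).$$
*In particular, starting from a fixed curve or from any Kodaira fibration, one has $d_s\le\log_2(g_s-1)$.*

*Proof.* Along a general fiber of the moduli map of $\mathscr X_{t-1}$, the curves of $\mathscr X_t$ cover a fixed curve and have $d_t-d_{t-1}$ moduli. After slicing and base change, Theorem 1.3 shows that the degree of this step is at least $2^{d_t-d_{t-1}}$. Riemann–Hurwitz gives $g_t-1\ge2^{d_t-d_{t-1}}(g_{t-1}-1)$. Multiply these inequalities. For the last statement, recall that a Kodaira fibration has fiber genus at least $3$. ∎

## 6. Families of Primitive Covers

The cover below is obtained from a tower by passing to another permutation representation of its monodromy group, as in the bigonal construction [Pan].

*Proof of Theorem 1.4.* Let $G=(S_k\times S_k)\rtimes\mathbb Z/2$ act on $\Omega=\{1,\dots,k\}^2$, where the generator $s$ of $\mathbb Z/2$ exchanges the coordinates. This action is primitive for $k\ge3$. Indeed, there are two orbits on pairs of distinct points, according to whether they share a coordinate, and both define connected graphs on $\Omega$.

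Let $a$ be the transposition $(1\,2)$ acting on the first coordinate. The centralizer of $s$ is transitive on the conjugates of $a$. So every pair consisting of a conjugate of $a$ and a conjugate of $s$ is simultaneously conjugate to $(a,s)$.

The orbits of $\langle a,s\rangle$ which meet the support of $a$ are the paths
$$(1,1)\overset{a}{\longleftrightarrow}(2,1)\overset{s}{\longleftrightarrow}(1,2)\overset{a}{\longleftrightarrow}(2,2)$$
and, for $j\ge3$,
$$(j,1)\overset{s}{\longleftrightarrow}(1,j)\overset{a}{\longleftrightarrow}(2,j)\overset{s}{\longleftrightarrow}(j,2).$$
On all other orbits $a$ is trivial. Thus every conjugate of $a$ is compatible with every conjugate of $s$.

Let $\sigma$ be the involution of $C$. Consider covers with group $G$, branched at $z,\sigma z,w,\sigma w$, with branch cycles in the classes of $a,a,s,s$. Such covers exist. Use these four elements, send one handle generator to a $k$-cycle acting on the first coordinate, and send the other handle generators to the identity.

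These covers are parametrized by a finite étale cover of
$$\{(z,w)\in C\times C: w\ne z,\ w\ne\sigma z\}.$$
Take the closure of one component in the proper stack of stable maps to $C$. Since $\sigma$ has no fixed points, every collision involves exactly two branch points, one from each class. By Lemma 4.4, every point of the closure has smooth source. Passing to a smooth projective generically finite cover gives a robust complete two-dimensional family.

A curve has only finitely many nonconstant maps to $C$, by the theorem of de Franchis, so the family has maximal variation. Its general member does not factor, since $G$ is primitive. Finally, $\operatorname{ind}a=k$ and $\operatorname{ind}s=\binom k2$, so Riemann–Hurwitz gives
$$2g-2=k^2(2h-2)+2k+k(k-1).\qquad∎$$
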